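\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Hn}{\mathcal H^{N-1}}
\newcommand{\DO}{\Delta_\Omega}
\newcommand{\sign}{\operatorname{Sign}}

\begin{document}
\title{$L^1$-Theory for Hele-Shaw Flow with $BV$ Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L^1$-comparison and contraction for the system $\partial_tu-\Delta p+\nabla\cdot(uV)=f$, $u\in\sign(p)$, with mixed boundary conditions in a Lipschitz domain, for every square integrable drift $V\in L^1(0,T;BV)$. Nothing is assumed on the divergence of $V$ or on its direction at the boundary. An inflow datum is prescribed where $V$ enters through the Dirichlet part. The result covers all nonnegative weak solutions. For solutions that change sign it requires one entropy inequality, which is automatic when $(\nabla\cdot V)^+$ is a function and cannot be omitted in general. We also prove existence in this class. The main tool is a chain rule showing that, at almost every point, the transport operator sees at most two values of the solution.
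\end{abstract}
\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction and main contributions}

Let $\Omega\subset\R^N$ be a bounded domain with outer normal $\nu$, whose boundary is split into $\Gamma_D$ and $\Gamma_N$. We study
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\partial_tu-\Delta p+\nabla\cdot(uV)=f,\quad u\in\sign(p)&\text{in }Q:=(0,T)\times\Omega,\\[2pt]
p=0&\text{on }\Sigma_D:=(0,T)\times\Gamma_D,\\[2pt]
(\nabla p-uV)\cdot\nu=0&\text{on }\Sigma_N:=(0,T)\times\Gamma_N,
\end{array}\right.
\end{equation}
where $\sign$ is the subdifferential of $|\cdot|$. For $u\ge0$ (one phase) this is the hard congestion model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS}, with exits $\Gamma_D$ and walls $\Gamma_N$. In general $u^+$ and $u^-$ are the densities of two segregated species.

The main theorem of Igbida \cite{Ig} is an $L^1$-comparison principle for weak solutions of \eqref{P} in a $C^2$ domain. It assumes that $V$ is autonomous and
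\begin{equation}\label{old}
\begin{gathered}
V\in W^{1,2}(\Omega)^N,\qquad\nabla\cdot V\in L^\infty(\Omega),\\
V\cdot\nu\ge0\text{ on }\Gamma_D,\qquad V\cdot\nu=0\text{ on }\Gamma_N,
\end{gathered}
\end{equation}
together with a further sign condition on $V$ in thin boundary layers. We replace all these assumptions on $V$ by
\begin{equation}\label{HV}
V\in L^2(Q)^N,\qquad\int_0^T\|V(t)\|_{BV(\Omega)}\,dt<\infty .
\end{equation}
So $\nabla\cdot V$ may have jump and Cantor parts of either sign, and $V$ may point in any direction on the walls and on the exits.

Theorem \ref{main} gives comparison of both densities and pressures. It applies to all nonnegative weak solutions, and to all weak solutions if $(\nabla\cdot V)^+\in L^1(Q)$. In the remaining case weak solutions need not be unique, and we show that a single entropy inequality restores comparison. Theorem \ref{exist} provides a solution satisfying this inequality, so that \eqref{P} is well posed for every drift in the class \eqref{HV}.

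\subsection{Motivation and related works}

The basic drift in crowd motion is $V=-\nabla\operatorname{dist}(\cdot,\Gamma_D)$. In a room with two exits it jumps across the line where the crowd divides, and its divergence has a positive singular part there. As far as we know, no earlier uniqueness theorem covers this example. Di Marino and M\'esz\'aros \cite{DM} treat the one phase no-flux problem in a convex domain for one-sided Lipschitz drifts. David and Schmidtchen \cite{DS} treat regular gradient drifts in $\R^N$. The theory of \cite{Ig}, which builds on Carrillo's doubling of variables \cite{Ca}, was carried to the porous medium approximation in \cite{Ig2}. It was extended to reaction terms in \cite{IKM}, still under \eqref{old} and the boundary layer condition.

For $p\equiv0$, \eqref{P} is the continuity equation. Renormalization is due to DiPerna and Lions \cite{DL} for Sobolev fields, and to Ambrosio \cite{Am} for $BV$ fields with absolutely continuous divergence. The chain rule with singular divergence was studied in \cite{ACM,ADM,BG}, and Bianchini and Bonicatto \cite{BB} settled the nearly incompressible $BV$ case by Lagrangian methods. Recently Ambrosio, Bianchini, Renzi and Vitillaro \cite{ABRV} obtained well-posedness for nonnegative bounded solutions under a one-sided compressibility condition. Boundary value problems are treated in \cite{CDS,CDIN}.

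These works concern the linear equation. In \eqref{P} the source $\Delta p$ is an unknown measure, which may charge the same set as the singular part of $\nabla\cdot V$. To compare the two we need a chain rule that also describes the solution near such points. This is Proposition \ref{chain}. Its proof is Eulerian and does not use \cite{BB}. It borrows the commutator of \cite{DL}, the use of anisotropic kernels from \cite{Bo,Am}, Alberti's construction of such kernels (see \cite{AC}), and his rank one theorem \cite{Al}. What we add is to compute the limit of the commutator for products, instead of estimating it, and to solve the resulting algebraic identity.

\subsection{Plan of the paper}

The assumptions and the notions of solution are given below. Section 2 proves the chain rule, Kato's inequality up to the boundary, and the comparison principle. Section 3 proves existence. Section 4 discusses sharpness and consequences. Three auxiliary lemmas are proved in the Appendix.

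\subsection{Preliminaries, remarks and main assumptions}

Throughout, $V$ satisfies \eqref{HV} and $\Omega$ is bounded, connected and Lipschitz. The set $\Gamma_D\subset\partial\Omega$ is closed, possibly empty, $\Gamma_N=\partial\Omega\setminus\Gamma_D$, and $\Hn(\Gamma_D\cap\overline{\Gamma_N})=0$. The space $H^1_D$ is the closure in $H^1(\Omega)$ of $C_c^\infty(\R^N\setminus\Gamma_D)$. For a regular partition of the boundary it is the usual space of functions with zero trace on $\Gamma_D$.

We set $X=(0,T)\times\R^N$, $\Sigma=(0,T)\times\partial\Omega$, and $\sigma=dt\otimes\Hn$ on $\Sigma$. Functions on $Q$, including $V$, are \emph{extended by zero} to $X$. We write $V\cdot\nu$ for the normal component of the inner trace, and $\Sigma^*=\{V\cdot\nu\ne0\}\subset\Sigma$. In $\D'(X)$ we define
\[
\T a=\partial_ta+\nabla\cdot(aV),\qquad\DO v=\nabla\cdot(\chi_\Omega\nabla v).
\]
For smooth $v$, $\DO v$ equals $\Delta v$ in $Q$ and $-\partial_\nu v\,\sigma$ on $\Sigma$. Let $\M$ be the space of measures $\mu=\mu_t\,dt$ on $X$ with $\int_0^T|\mu_t|(\R^N)\,dt<\infty$. A relation between measures holds \emph{on} a Borel set if it holds for their restrictions to that set. Finally, $H_\delta(s)=\max(-1,\min(1,s/\delta))$.

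We use the following known facts.
\begin{itemize}
\item Functions in $BV(\Omega)$ have traces in $L^1(\partial\Omega)$. There is a bounded linear extension $\mathcal E:BV(\Omega)\to BV(\R^N)$, by reflection, that creates no jump on $\partial\Omega$. Derivatives of $BV$ functions do not charge $\Hn$-null sets \cite{AFP}.
\item If $v\in BV(\R^N)^N$, the matrix $dDv/d|Dv|$ has rank one $|D^sv|$-a.e. \cite{Al}.
\item A function $v\in H^1(\Omega)$ has a Lebesgue value $\tilde v(x)$, relative to $\Omega$, at all $x\in\overline\Omega$ outside a polar set (a set of zero $H^1$-capacity). Polar sets are $\Hn$-null. If $v\in H^1_D$, then $\tilde v=0$ on $\Gamma_D$ outside a polar set (see \cite{EG}).
\item If $G\in L^2(\Omega)^N$ and $\mu=\nabla\cdot(\chi_\Omega G)$ is a finite measure, then $\mu$ does not charge polar sets (see \cite{BrBr}). By mollification,
\begin{equation}\label{ibp}
\int\tilde\xi\,d\mu=-\int_\Omega G\cdot\nabla\xi\qquad\text{for all }\xi\in H^1(\Omega)\cap L^\infty(\Omega).
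\end{equation}
\end{itemize}

\begin{definition}
Let $f\in L^1(Q)$. A \emph{weak solution} of \eqref{P} is a pair $(u,p)\in L^\infty(Q)\times L^2(0,T;H^1_D)$ with $u\in\sign(p)$ a.e.\ such that, for all $\xi\in H^1_D\cap L^\infty(\Omega)$,
\begin{equation}\label{weak}
\frac d{dt}\int_\Omega u\,\xi+\int_\Omega(\nabla p-uV)\cdot\nabla\xi=\int_\Omega f\xi\qquad\text{in }\D'(0,T).
\end{equation}
It is \emph{admissible} if
\begin{equation}\label{adm}
\partial_t|u|-\Delta|p|+\nabla\cdot(|u|V)\le|f|\qquad\text{in }\D'(Q).
\end{equation}
\end{definition}

We always take the representative of $u$ that is weakly$^*$ continuous on $[0,T]$. By Lemmas \ref{trace} and \ref{pressure} below, every weak solution satisfies $\DO p^\pm\in\M$, and $u$ has a trace $\gamma u$ on $\Sigma^*$. So the next definition makes sense.

\begin{definition}
A weak solution has \emph{inflow datum} $g\in L^\infty(\Sigma_D)$ if
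\begin{equation}\label{inflow}
|\gamma u-g|\,(V\cdot\nu)^-\sigma\le\DO|p|\qquad\text{on }\Sigma_D .
\end{equation}
\end{definition}

\begin{remark}\label{void}
One always has $\DO|p|\ge0$ on $\Sigma_D$ (Lemma \ref{ellkato}). Hence \eqref{inflow} \emph{imposes nothing if $V\cdot\nu\ge0$ on $\Sigma_D$}, and every weak solution satisfies it with $g=\gamma u$. Where $V$ enters through $\Gamma_D$, an example in \cite{Ig} shows that some condition is needed for uniqueness. Formally \eqref{inflow} reads $|u-g|(V\cdot\nu)^-\le|\partial_\nu p|$. It prescribes $u=g$ unless the saturated zone reaches the boundary, in the spirit of \cite{BLN}.
\end{remark}

\section{$L^1$-Comparison principle}

\begin{theorem}\label{main}
Assume \eqref{HV}. For $i=1,2$, let $(u_i,p_i)$ be a weak solution of \eqref{P} with source $f_i\in L^1(Q)$ and inflow datum $g_i$. Suppose that one of the following holds:
\begin{itemize}
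\item[(i)] the singular part of $\nabla\cdot V$ in $Q$ is nonpositive;
\item[(ii)] $u_1\ge0$ and $u_2\ge0$;
\item[(iii)] both solutions are admissible.
\end{itemize}
Then $u_i\in C([0,T];L^1(\Omega))$ and, with $\kappa=\chi_{\{u_1>u_2\}\cup\{p_1>p_2\}}$,
\begin{equation}\label{comp}
\frac d{dt}\int_\Omega(u_1-u_2)^+\le\int_\Omega\kappa\,(f_1-f_2)+\int_{\Gamma_D}(g_1-g_2)^+(V\cdot\nu)^-\,d\Hn
\end{equation}
in $\D'(0,T)$. In particular,
\[
\frac d{dt}\|u_1-u_2\|_1\le\|f_1-f_2\|_1+\int_{\Gamma_D}|g_1-g_2|\,(V\cdot\nu)^-\,d\Hn .
\]
If $u_1(0)\le u_2(0)$, $f_1\le f_2$ and $g_1\le g_2$, then $u_1\le u_2$. If in addition $\Hn(\Gamma_D)>0$, then $p_1\le p_2$.
\end{theorem}

By Remark \ref{void}, case (i) contains the comparison theorem of \cite{Ig}. It also shows that the boundary layer condition used there is superfluous, as conjectured in that paper. Case (ii) gives the following.

\begin{corollary}\label{one}
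Assume \eqref{HV} and $V\cdot\nu\ge0$ on $\Sigma_D$. Then the density of a nonnegative weak solution of \eqref{P} is determined by $u(0)$ and $f$.
\end{corollary}

The proof of Theorem \ref{main} rests on the next proposition. In it $V$ may be any field in $L^1(0,T;BV(\R^N))^N$, and $DV$ denotes its spatial derivative.

\begin{proposition}[Chain rule with two states]\label{chain}
Let $K\subset\R^d$ be a compact cube and $Z:X\to K$ a Borel map with $\T Z\in\M^d$. Let $\lambda\in\M$ satisfy $\lambda\ge|DV|+|\T Z|$. For $\lambda$-a.e.\ $y=(t,x)$ there is a linear form $L_y$ on $C^1(K)$, of norm at most $C(N,K)$, such that
\[
\T\beta(Z)=L_y(\beta)\,\lambda\qquad\text{for every }\beta\in C^1(K).
\]
It has one of the forms
\begin{align*}
&\text{\rm(I)}&L_y(\beta)&=\tau\beta(k)+v\cdot\nabla\beta(k),\\
&\text{\rm(II)}&L_y(\beta)&=\alpha\beta(k)+\alpha'\beta(k'),\qquad k\ne k',\quad\alpha\alpha'\ne0 .
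\end{align*}
We call $k$ (and $k'$) the states at $y$. They can be chosen, together with a sequence $r_j\downarrow0$ independent of $y$, so that for $\lambda$-a.e.\ $y$ and every closed $F\subset K$:
\begin{itemize}
\item[(a)] if $\{Z(t,\cdot)\in F\}$ has density one at $x$, then the states lie in $F$;
\item[(b)] if $y$ is of type {\rm(II)}, $\alpha+\alpha'\ne0$ and $k,k'\notin F$, then
\[
r_j^{-N}\,|\{Z(t,\cdot)\in F\}\cap B_{r_j}(x)|\to0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the form $L_y$.} By a kernel we mean an even function $0\le\rho\in C_c^\infty(\R^N)$ with integral one. A subscript $r$ denotes convolution in $x$ with $r^{-N}\rho(\cdot/r)$. If $b$ is bounded and $\T b\in\M$, then $b_r\in W^{1,1}(0,T;C^1_{loc})$ and
\begin{equation}\label{comm}
\begin{gathered}
\partial_tb_r+V\cdot\nabla b_r=(\T b)_r+R_rb,\\
R_rb(x)=\int b(x-rz)\,\frac{V(x)-V(x-rz)}r\cdot\nabla\rho(z)\,dz .
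\end{gathered}
\end{equation}
Write $DV=M\lambda$. For every bounded Borel function $h$,
\begin{equation}\label{dq}
\int_Xh\,\frac{V(t,x)-V(t,x-rz)}r\,dt\,dx=\int_0^1\!\!\int_Xh(t,x+\theta rz)\,Mz\,d\lambda\,d\theta .
\end{equation}
Hence $\limsup_{r\to0}\int|\phi|\,|R_rZ|\le C\int|\phi|\,d\lambda$ for $\phi\in C_c(X)$. Letting $r\to0$ in
\[
\T\beta(Z_r)=\beta(Z_r)\,\nabla\cdot V+\nabla\beta(Z_r)\cdot\big((\T Z)_r+R_rZ\big)
\]
gives $|\T\beta(Z)|\le C\|\beta\|_{C^1}\lambda$. Define $L_y(\beta)$ as the density of $\T\beta(Z)$ for polynomials with rational coefficients, and extend it by continuity. Note that $\tau:=L_y(1)=\operatorname{tr}M(y)$.

\emph{Step 2: products.} Let $a,b\in C^1(K)$, $A=a(Z)$ and $B=b(Z)$. Since $\T A\in\M$, we may test it with $\phi B_r$. By \eqref{comm},
\begin{equation}\label{prod}
\T(AB_r)=B_r\,\T A+A\,(\T B)_r+A\,R_rB .
\end{equation}
Consider the following probability measures on $K$ and on $K\times K$, which depend on $(y,z)\in X\times\R^N$:
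\[
\delta_{Z(t,x+rz)},\qquad\int_0^1\delta_{(Z(t,x+\theta rz),\,Z(t,x-(1-\theta)rz))}\,d\theta .
\]
Along a sequence $r_j\downarrow0$ they converge, as Young measures over $\lambda\otimes dz$, to probability measures $\pi_{y,z}$ and $\Pi_{y,z}$.

Test \eqref{prod} with $\phi\in C_c^\infty(X)$. In the second term on the right move the convolution onto $\phi A$. In the third use \eqref{dq} with $h=\phi A\,B(t,\cdot-rz)$. As $\phi$ is uniformly continuous, the limit gives, for $\lambda$-a.e.\ $y$,
\begin{equation}\label{key}
L_y(ab)=L_y(a)\,\pi^\rho_y(b)+L_y(b)\,\pi_y^\rho(a)+\int\Pi_{y,z}(a\otimes b)\,Mz\cdot\nabla\rho(z)\,dz,
\end{equation}
where $\pi^\rho_y=\int\pi_{y,z}\,\rho(z)\,dz$. The Young measures do not depend on $a,b,\rho$. Both sides are continuous in $a,b\in C^1(K)$, and in $\rho$ for the norm $\int(|\rho|+|z||\nabla\rho|)$. By separability, for $\lambda$-a.e.\ $y$, \eqref{key} holds for all $a,b$ and all kernels at once.

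\emph{Step 3: choice of the kernel.} Fix such a $y$ and write $L=L_y$. We find probability measures $\pi$ on $K$ and $\Pi$ on $K\times K$ with
\begin{equation}\label{alg}
L(ab)=L(a)\pi(b)+L(b)\pi(a)-\tau\,\Pi(a\otimes b)\qquad\text{for all }a,b\in C^1(K).
\end{equation}

Suppose first that $M$ has rank one and $\tau\ne0$. Then $P=M/\tau$ is a projection. Take $\rho(z)=\eta(|Pz|^2+|z-Pz|^2)$, with $\eta$ nonincreasing and $\rho>0$ on $B_1$. Then $-Pz\cdot\nabla\rho=-2\eta'|Pz|^2$ is nonnegative and has integral $\operatorname{tr}P=1$. So \eqref{key} has the form \eqref{alg}, with $\pi=\pi_y^\rho$.

In all other cases we use Alberti's kernels. Fix a kernel $\rho^0$ and let
\[
\rho^s(z)=e^{-s\tau}\rho^0(e^{-sM}z),\qquad\rho_n=\frac1n\int_0^n\rho^s\,ds .
\]
Since $\partial_s\rho^s=-\tau\rho^s-Mz\cdot\nabla\rho^s$, we have $\|Mz\cdot\nabla\rho_n+\tau\rho_n\|_1\le2/n$. Thus \eqref{alg} holds for any weak limit point $(\pi,\Pi)$ of $\big(\pi_y^{\rho_n},\int\Pi_{y,z}\,\rho_n\,dz\big)$.

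By Lemma \ref{algebra} of the Appendix, either $L$ is of type (I) with $k\in\operatorname{supp}\pi$, or $L$ is of type (II) with $\operatorname{supp}\pi=\{k,k'\}$.

\emph{Step 4: location of the states.} Fix a countable family $\mathcal B$ of nonnegative continuous functions on $K$ with this property: for any disjoint closed sets $F_0,F_1$, some $b\in\mathcal B$ vanishes on $F_0$ and is at least $1$ on $F_1$. Let $\bar b(y,r)$ be the mean of $b(Z(t,\cdot))$ over $B_r(x)$.

For $\lambda$-a.e.\ $y$ with $\lim_{r\to0}\bar b(y,r)=0$ we have $\pi_{y,z}(b)=0$ for a.e.\ $z$, and hence $\pi(b)=0$. Taking $F_0=F$ and any closed $F_1$ disjoint from $F$ proves (a). In particular, if $x$ is a Lebesgue point of $Z(t,\cdot)$, then $y$ is of type (I) and $k$ is the Lebesgue value.

By the rank one theorem, the restriction of $\lambda$ to $\{\operatorname{rank}M\ge2\}$ is absolutely continuous with respect to Lebesgue measure. So $\lambda$-a.e.\ point of that set is of type (I). Therefore $\lambda$-a.e.\ point of type (II) with $\tau=\alpha+\alpha'\ne0$ falls under the first case of Step 3. At such a point $\pi_{y,z}$ is carried by $\{k,k'\}$ for a.e.\ $z\in B_1$.

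For $b\in\mathcal B$ let $G_b=\{y:\int_{B_1}\pi_{y,z}(b)\,dz=0\}$. Since $b\ge0$, $\bar b(\cdot,r_j)\to0$ in $L^1(G_b,\lambda)$. Along a diagonal subsequence the convergence holds $\lambda$-a.e.\ on $G_b$, for every $b\in\mathcal B$. Taking $F_0=\{k,k'\}$ and $F_1=F$ proves (b).
\end{proof}

We write $[\mu]$ for $d\mu/d\lambda$. Let $\omega$ be a linear form on $\R^d$ and $w=\omega(Z)$. Approximate $s^+$ by $\int_0^sH_\delta(s'^+)\,ds'$. Dominated convergence gives $|\T w^+|\le C\lambda$ and
\begin{equation}\label{plus}
[\T w^+]=\begin{cases}\chi_{\{\omega(k)>0\}}\,[\T w]&\text{at points of type (I)},\\
\alpha\,\omega(k)^++\alpha'\,\omega(k')^+&\text{at points of type (II)}.\end{cases}
\end{equation}

We turn to traces. The chain rule for traces goes back to \cite{ACM}; we also need the convergence \eqref{strong}.

\begin{lemma}\label{trace}
Let $a\in L^\infty(Q)$ be such that $\T a$ is a finite measure in $Q$. Then $\T a$ is a finite measure in $X$, and
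\[
\T a=-\gamma a\;V\cdot\nu\,\sigma\qquad\text{on }\Sigma
\]
for a unique $\gamma a\in L^\infty(\Sigma^*)$. The map $\gamma$ is linear and order preserving, and $\gamma1=1$. If moreover $\T a\in\M$, then $\gamma(a^+)=(\gamma a)^+$, and there are $r_j\downarrow0$ such that for $\sigma$-a.e.\ $(t,x)\in\Sigma^*$
\begin{equation}\label{strong}
r_j^{-N}\int_{B_{r_j}(x)\cap\Omega}|a(t,x')-\gamma a(t,x)|\,dx'\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the measure $\T a$ in $Q$. Locally $\Omega=\{x_N>\psi(x_1,\dots,x_{N-1})\}$ with $\psi$ Lipschitz. Let $\zeta_h=H_h((x_N-\psi-h)^+)$. For $\phi$ supported in this chart, testing $\mu$ with $\phi\zeta_h$ gives
\[
\langle\T a-\mu,\phi\rangle=\lim_{h\to0}\int_Qa\,\phi\,V\cdot\nabla\zeta_h .
\]
By the $BV$ trace theorem and dominated convergence in $t$, the limit is bounded in absolute value by $\|a\|_\infty\int|\phi|\,|V\cdot\nu|\,d\sigma$. For $a=1$ it equals $-\int\phi\,V\cdot\nu\,d\sigma$. So $\gamma$ is well defined and linear, with $\|\gamma a\|_\infty\le\|a\|_\infty$ and $\gamma1=1$. These properties imply that it preserves order.

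Now let $\T a\in\M$ and, without loss of generality, $|a|\le1$. Outside $Q$, extend $V$ by $-\mathcal EV$ and $a$ by the constant $2$. Apply Proposition \ref{chain} to these extensions, with $K=[-2,2]$ and $\lambda\ge\sigma$. On $\Sigma$,
\[
L_y(\beta)\,\lambda=-\big(\gamma(\beta(a))+\beta(2)\big)\,V\cdot\nu\,\sigma .
\]
Using a countable dense set of functions $\beta$, we find that at a.e.\ $y\in\Sigma^*$ the form $L_y$ is a nonzero multiple of $\ell+\delta_2$, where $\ell$ is a probability measure on $[-1,1]$. Its support has at least two points, so it is of type (II). Hence $\ell=\delta_{\gamma a}$ and $\alpha=\alpha'$. This gives $\gamma(\beta(a))=\beta(\gamma a)$, which extends to $\beta(s)=s^+$ by uniform approximation. Property (b) gives \eqref{strong}.
\end{proof}

The first part of the next lemma adapts \cite[Lemma 1]{Ig}.

\begin{lemma}\label{pressure}
Let $(u,p)$ be a weak solution. Then $\DO p^\pm$ and $\T u$ belong to $\M$, with mass at time $t$ at most $C(\Omega)\big(\|f(t)\|_1+\|V(t)\|_{BV(\Omega)}\big)$. Moreover $u\in C([0,T];L^1(\Omega))$.
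\end{lemma}

\begin{proof}
Let $t$ be a Lebesgue point of $\nabla p-uV\in L^2(0,T;L^2)$ and of $f\in L^1(0,T;L^1)$, with $u(t)\in\sign p(t)$ and $V(t)\in BV\cap L^2$. Take $0\le\phi\in C_c^\infty(\R^N)$ and $\xi=\phi\,H_\delta(p^+(t))$. Where $\xi>0$ we have $u(t)=1\ge u(t-s)$. Integrate \eqref{weak} over $(t-s,t)$, divide by $s$ and let $s\downarrow0$. At time $t$ we obtain $\int_\Omega(\nabla p-V)\cdot\nabla\xi\le\int_\Omega f\xi$. By \eqref{ibp},
\[
\int_\Omega H_\delta(p^+)\nabla p\cdot\nabla\phi\le\int_\Omega\nabla p\cdot\nabla\xi\le\int\phi\,dm_t,\qquad m_t:=|f(t)|\,dx+|\nabla\cdot(\chi_\Omega V(t))| .
\]
As $\delta\to0$, this shows that $\DO p^+(t)+m_t$ is a nonnegative measure. Its mass equals that of $m_t$, since $\langle\DO p^+(t),1\rangle=0$. The same argument applies to $p^-$. As $\T u=\Delta p+f$ in $Q$, Lemma \ref{trace} gives the claim for $\T u$.

By Proposition \ref{chain}, $\T(u^2)\in\M$. So $\|u(t)\|_2^2$ agrees a.e.\ with some $e\in C([0,T])$. Fix $t_0<T$, and on $(-1,t_0)$ replace $u$ by $u(t_0)$ and $V$ by $0$. By weak continuity, the proposition applies to the new pair on $(-1,T)$. The new squared norm is therefore a.e.\ equal to a continuous function, which forces $\|u(t_0)\|_2^2=e(t_0)$. For $t_0=T$, freeze $u$ after $T$ instead. Weak continuity and continuity of the norm give $u\in C([0,T];L^2(\Omega))$.
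\end{proof}

Given two weak solutions, set
\[
w=u_1-u_2,\qquad q=p_1-p_2,\qquad m_\pm=\min(p_1^\pm,p_2^\pm),\qquad\Lambda=\T w^+-\DO q^+ .
\]
By Lemmas \ref{pressure} and \ref{ellkato}, $\DO q^+$ and $\DO m_\pm$ belong to $\M$. We apply Proposition \ref{chain} to $Z=(u_1,u_2)$, possibly with further components. We choose $\lambda$ so that it also dominates Lebesgue measure on $Q$ and the measures $|\DO p_i^\pm|$, $|\DO q^+|$, $|\DO m_\pm|$.

The set where $\tilde p_1$ or $\tilde p_2$ is undefined has polar time sections. It is null for $|DV|$, for $\sigma$ and for all these Laplacians. It is then null for $\T w$, and for $\T w^+$ because $|\T w^+|\le C(|DV|+|\T w|)$. We disregard it.

\begin{lemma}\label{interior}
For any two weak solutions there is a Lebesgue null Borel set $E\subset Q$ such that
\[
\Lambda\le\kappa\,(f_1-f_2)\qquad\text{on }Q\setminus E,
\]
and $\lambda$-a.e.\ point of $E$ is of type {\rm(II)} with
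\begin{equation}\label{branch}
\alpha>0,\qquad\alpha'>0,\qquad k_1>k_2,\qquad k_1'<k_2' .
\end{equation}
Under assumption {\rm(i)} of Theorem \ref{main}, every weak solution is admissible.
\end{lemma}

\begin{proof}
In $Q$ we have $\T w=\Delta q+f_1-f_2$. We use \eqref{plus} with $\omega(k)=k_1-k_2$, and Lemma \ref{ellkato} at a.e.\ time.

At a point of $\{\tilde q>0\}$ the set $\{q(t)>0\}$ has density one, and $w\ge0$ on that set. By (a) the states satisfy $\omega\ge0$. So $\T w^+=\T w$ and $\Delta q^+=\Delta q$, whence $\Lambda=f_1-f_2$ on $\{\tilde q>0\}$. In the same way $\Lambda=0$ on $\{\tilde q<0\}$. This is the claim on these two sets.

On $\{\tilde q=0\}$ we have $\Delta q^+\ge(\Delta q)^+$. Let $R$ be the set of $(t,x)\in Q$ such that $Z(t,\cdot)$ has Lebesgue value $Z(t,x)$ at $x$. Points of $R$ are of type (I) with $k=Z(t,x)$. So on $R\cap\{\tilde q=0\}$,
\[
\Lambda=\chi_{\{w>0\}}(\Delta q+f_1-f_2)-\Delta q^+\le\kappa\,(f_1-f_2).
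\]
The set $(Q\setminus R)\cap\{\tilde q=0\}$ is Lebesgue null, and $\T w=\Delta q$ on it. Let $E$ be its subset where $[\T w^+]>[\T w]^+$. On the rest of it, $\Lambda\le0$.

By \eqref{plus}, a.e.\ point of $E$ is of type (II) and, after relabelling, $\omega(k)>0>\omega(k')$. The defining inequality becomes $\alpha\omega(k)>\max\big(0,\alpha\omega(k)+\alpha'\omega(k')\big)$, which gives \eqref{branch}.

Finally, $[\nabla\cdot V]=\alpha+\alpha'>0$ on the Lebesgue null set $E$, so (i) forces $\lambda(E)=0$. Comparing a weak solution with the zero solution then gives $\T u^+-\Delta p^+\le f^+$ in $Q$. Since $|s|=2s^+-s$, this is equivalent to \eqref{adm}.
\end{proof}

\begin{proposition}[Kato's inequality up to the boundary]\label{kato}
For two admissible weak solutions with inflow data $g_1,g_2$,
\[
\T w^+-\DO q^+\le\kappa\,(f_1-f_2)+\chi_{\Sigma_D}(g_1-g_2)^+(V\cdot\nu)^-\sigma\qquad\text{in }X .
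\]
\end{proposition}

\begin{proof}
By Lemma \ref{interior} it remains to consider $E$, $\Sigma_N$ and $\Sigma_D$.

\emph{The set $E$.} We have $\{m_\pm>0\}\subset\{u_1=u_2\}$. By \eqref{branch} and (b), the density of $\{m_\pm(t)>0\}$ in $B_{r_j}(x)$ tends to zero for $\lambda$-a.e.\ $(t,x)\in E$. Lemma \ref{density}, applied at a.e.\ time, gives $\Delta m_\pm=0$ on $E$. Since $q^+=p_1^++p_2^--m_+-m_-$,
\[
\Delta q^+=\Delta p_1^++\Delta p_2^-\qquad\text{on }E .
\]
Admissibility and the equation give $\T u_i^\pm\le\Delta p_i^\pm+f_i^\pm$ in $Q$. Moreover $(k_1-k_2)^+\le k_1^++k_2^-$ for every $k$, and both weights in \eqref{plus} are positive on $E$. As $E$ is Lebesgue null,
\[
\T w^+\le\T u_1^++\T u_2^-\le\Delta p_1^++\Delta p_2^-=\Delta q^+\qquad\text{on }E .
\]

\emph{The walls.} By Lemma \ref{trace}, $\T w^+=\chi_{\{\gamma w>0\}}\T w$ on $\Sigma$. By \eqref{weak}, $\T w=\DO q$ on $\Sigma_N$. By \eqref{strong}, $\gamma w\ge0$ a.e.\ on $\Sigma^*\cap\{\tilde q>0\}$ and $\gamma w\le0$ a.e.\ on $\Sigma^*\cap\{\tilde q<0\}$. Lemma \ref{ellkato} now gives $\Lambda=0$ on $\Sigma_N\cap\{\tilde q\ne0\}$. On $\Sigma_N\cap\{\tilde q=0\}$ it gives $\T w^+\le(\DO q)^+\le\DO q^+$.

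\emph{The exits.} On $\Sigma_D$ we have $\tilde q=0$, so $\DO q^+\ge(\DO q)^+$. Let
\[
A=\Sigma_D\cap\{V\cdot\nu<0,\ \gamma w>0\},\qquad U=\R^N\setminus\overline{\Gamma_N}.
\]
Remove a $\sigma$-null set from $A$, so that $A\subset(0,T)\times U$ and \eqref{strong} holds for $u_1$ and for $u_2$ at every point of $A$. On $\Sigma_D\setminus A$ we have $\T w^+\le0\le\DO q^+$.

On $A$ we have $\gamma u_1>-1$ and $\gamma u_2<1$. By \eqref{strong}, the sets $\{p_1^->0\}\subset\{u_1=-1\}$ and $\{p_2^+>0\}\subset\{u_2=1\}$ have vanishing density there, each along its own sequence of radii. The zero extension of a function $v\in H^1_D$ belongs to $H^1(U)$, and its Laplacian in $U$ is $\DO v$. So Lemma \ref{density} gives $\DO p_1^-=\DO p_2^+=0$ on $A$. With \eqref{inflow} we obtain, on $A$,
\[
\DO q^+\ge\DO q=\DO|p_1|+\DO|p_2|\ge\big(\gamma w-(g_1-g_2)\big)(V\cdot\nu)^-\sigma .
\]
Since $\T w^+=\gamma w\,(V\cdot\nu)^-\sigma$ on $A$, the proof is complete.
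\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assumption (i) implies (iii) by Lemma \ref{interior}. So does (ii), because $u\ge0$ forces $p\ge0$, and then \eqref{adm} follows from the equation. Time continuity was proved in Lemma \ref{pressure}. Testing Proposition \ref{kato} with functions of $t$ alone gives \eqref{comp}. Exchanging the two solutions and adding gives the contraction estimate.

For ordered data, \eqref{comp} gives $w^+=0$, and Proposition \ref{kato} then yields $\DO q^+\ge0$. This measure has total mass zero at a.e.\ time, so it vanishes. Hence $\nabla q^+=0$, and $q^+=0$ if $\Hn(\Gamma_D)>0$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{Ig}, the local Kato inequality is stated with $p_1^++p_2^-$ in place of $(p_1-p_2)^+$. That form fails for two copies of the solution $u=1$, $-\Delta p=f=1$, with $V=0$. The proof above does not rely on it.
\end{remark}

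\section{Existence for the evolution problem}

\begin{theorem}\label{exist}
Assume \eqref{HV} and $\Hn(\Gamma_D)>0$. Let $f\in L^2(Q)$ and $u_0\in L^\infty(\Omega)$ with $|u_0|\le1$. Then \eqref{P} has a unique admissible weak solution $(u,p)$ with $u(0)=u_0$ and inflow datum $0$. If $u_0\ge0$ and $f\ge0$, then $u\ge0$ and $p\ge0$.
\end{theorem}

\begin{proof}
Uniqueness and positivity follow from Theorem \ref{main}.

\emph{Step 1: compactness.} Let $|u^n|\le1$, with $u^n$ precompact in $L^2(0,T;(H^1_D)^*)$. Let $p^n$ be bounded in $L^2(0,T;H^1_D)$, and suppose that $u^np^n-|p^n|\to0$ in $L^1(Q)$. Along a subsequence, $u^n,|u^n|,p^n,|p^n|$ have weak limits $u,c,p,P$, with $c\ge|u|$ and $P\ge|p|$. Moreover
\[
\int_QP=\lim\int_Qu^np^n=\int_Qup\le\int_Q|p| .
\]
Hence $P=|p|$ and $u\in\sign(p)$.

\emph{Step 2: a weak solution with zero inflow.} We use the implicit scheme and the regularization of \cite{Ig}, with a single parameter $h=T/n$. Let $V_i,f_i$ be the means of $V,f$ over $((i-1)h,ih)$. Find successively $p_i\in H^1_D$ such that $u_i=H_h(p_i)$ satisfies
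\begin{equation}\label{scheme}
\int_\Omega\frac{u_i-u_{i-1}}h\,\xi+\int_\Omega(\nabla p_i-u_iV_i)\cdot\nabla\xi=\int_\Omega f_i\,\xi\qquad\text{for all }\xi\in H^1_D .
\end{equation}
To solve this, freeze $u_i$, solve for $p_i$ and apply $H_h$. This defines a continuous compact self-map of $\{|v|\le1\}\subset L^2(\Omega)$, and Schauder's theorem applies.

Let $u^h,p^h$ be the piecewise constant interpolants. Take $\xi=p_i$ and use $(u_i-u_{i-1})p_i\ge\frac h2(u_i^2-u_{i-1}^2)$. With Poincar\'e's inequality,
\begin{equation}\label{energy}
\|\nabla p^h\|_{L^2(Q)}^2\le C\big(h+\|V\|_{L^2(Q)}^2+\|f\|^2_{L^2(Q)}\big).
\end{equation}
The piecewise affine interpolant of the $u_i$ is then bounded in $H^1(0,T;(H^1_D)^*)$ and in $L^\infty(Q)$, so it is precompact in $C([0,T];(H_D^1)^*)$. It differs from $u^h$ by $O(h)$ in $L^2(0,T;(H_D^1)^*)$. Also $|p^h|-h\le u^hp^h\le|p^h|$. Step 1 yields a weak solution $(u,p)$ with $u(0)=u_0$.

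Next take $\xi=\phi H_\delta(p_i)$ in \eqref{scheme}, with $0\le\phi\in C_c^\infty(\R^N)$. Since $|u_i|\le\delta/h$ on $\{|p_i|<\delta\}$,
\[
\int_\Omega\phi\,H_\delta'(p_i)\,(\nabla p_i-u_iV_i)\cdot\nabla p_i\ge-\frac\delta{4h^2}\int_\Omega\phi\,|V_i|^2 .
\]
Letting $\delta\to0$ gives
\[
\int_\Omega\frac{|u_i|-|u_{i-1}|}h\,\phi+\int_\Omega(\nabla|p_i|-|u_i|V_i)\cdot\nabla\phi\le\int_\Omega|f_i|\,\phi .
\]
In the limit $h\to0$,
\begin{equation}\label{c}
c\ge|u|,\qquad\T c-\DO|p|\le|f|\quad\text{in }\D'(X).
\end{equation}
So $\T c$ is a measure, finite on compact time intervals. The first part of Lemma \ref{trace} gives $\gamma c\ge|\gamma u|$ and $-\gamma c\,V\cdot\nu\,\sigma\le\DO|p|$ on $\Sigma$. This implies \eqref{inflow} with $g=0$. If $\nabla\cdot V\in L^1(Q)$, the solution is admissible by Lemma \ref{interior}, and the theorem is proved in that case.

\emph{Step 3: general drifts.} Let $V^n$ be the restriction to $Q$ of a spatial mollification of $V$. Then $V^n\to V$ in $L^2(Q)$, $\nabla\cdot V^n\in L^1(Q)$, and $\|V^n(t)\|_{BV(\Omega)}\le C\|V(t)\|_{BV(\Omega)}$. Let $\T_n$ and $(u^n,p^n)$ be the corresponding operator and solution. Proposition \ref{kato}, applied to this solution and the zero solution in both orders, gives
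\[
\T_n|u^n|-\DO|p^n|\le|f|\qquad\text{in }X .
\]
By \eqref{energy} and \eqref{weak}, Step 1 applies. We obtain a weak solution $(u,p)$ with $u(0)=u_0$ and a function $c$ satisfying \eqref{c}. As before, the inflow datum is $0$.

This time $\T c\in\M$. Indeed, by Lemma \ref{pressure} and the bound preceding \eqref{plus}, the mass of $\T_n|u^n|$ at time $t$ is at most $C(\|f(t)\|_1+\|V(t)\|_{BV(\Omega)})$, uniformly in $n$. So we may apply Lemma \ref{interior} to $(u,p)$ and the zero solution, with $Z=(u,0,c)$. It gives \eqref{adm} on $Q\setminus E$. On $E$ both weights are positive, and by (a) both states lie in $\{k_3\ge|k_1|\}$. Hence $\T|u|\le\T c\le\Delta|p|$ on $E$, and the solution is admissible.
\end{proof}

\section{Extension, comments and remarks}

\begin{enumerate}
\item \emph{Rooms with several exits.} Let $\Omega$ be a convex polygon and $\Gamma_D$ a finite union of closed boundary segments. The function $\operatorname{dist}(\cdot,\Gamma_D)$ is a minimum of finitely many convex functions on $\R^2$, hence a difference of convex functions. So $V=-\nabla\operatorname{dist}(\cdot,\Gamma_D)$ satisfies \eqref{HV}, and $V\cdot\nu=1$ a.e.\ on $\Gamma_D$. Corollary \ref{one} and Theorem \ref{exist} apply, with no modification of $V$ near the walls.

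\item \emph{Admissibility cannot be omitted.} Let $\Omega=(-1,1)$, $\Gamma_D=\partial\Omega$, $V(x)=x/|x|$ and $f=0$. Then $u=V\chi_{\{|x|<t\}}$, $p=0$ is a nonzero weak solution with $u(0)=0$; this example for the continuity equation appears in \cite{ABRV}. Here $\T|u|=2\delta_0$ in $Q$, so the two species are created in pairs at the origin. Condition \eqref{adm} forbids this. By Step 3 above and uniqueness, it selects the weak limit of the solutions with mollified drift.

\item \emph{Time integrability of the $BV$ norm.} Depauw's bounded divergence free field \cite{De} has $BV$ norm of order $1/t$. For it, uniqueness of nonnegative bounded solutions fails already in the periodic problem with $p\equiv0$.

\item \emph{Reaction terms.} Where $\kappa=1$ we have both $u_1\ge u_2$ and $p_1\ge p_2$. Let $f_i=F(t,x,u_i,p_i)\in L^1(Q)$, with $F$ uniformly Lipschitz in $u$ and nonincreasing in $p$. Then $\kappa(f_1-f_2)\le C(u_1-u_2)^+$, and \eqref{comp} with Gronwall's lemma gives comparison and uniqueness. Reactions depending on the pressure were left aside in \cite{IKM}.

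\item \emph{The linear equation.} Proposition \ref{chain} also recovers the renormalization theorem of \cite{BB} for nearly incompressible $BV$ fields. Let $Z=(\varrho,\varrho v)$ be bounded, with $\inf\varrho>0$ and $\T Z=0$, and let $\beta$ be positively $1$-homogeneous. A form of type (I) or (II) that annihilates linear functions annihilates $\beta$. Hence $\T\beta(Z)=0$.

\item \emph{What is left open.} We proved existence only for $g=0$ and $\Hn(\Gamma_D)>0$. We do not know whether \eqref{adm} is automatic when the positive singular part of $\nabla\cdot V$ is of Cantor type.
\end{enumerate}

\section{Appendix}

\begin{lemma}\label{algebra}
Let $L$ be a continuous linear form on $C^1(K)$ and $\tau=L(1)$. Let $\pi,\Pi$ be probability measures satisfying \eqref{alg}, and let $S=\operatorname{supp}\pi$. Then $L$ is of type {\rm(I)} with $k\in S$, or of type {\rm(II)} with $S=\{k,k'\}$.
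\end{lemma}

\begin{proof}
Replacing $L$ by $-L$, we may assume $\tau\ge0$. Taking $a=1$ or $b=1$ shows that both marginals of $\tau\Pi$ equal $\tau\pi$.

If $S=\{k\}$, then $D=L-\tau\delta_k$ satisfies $D(ab)=D(a)b(k)+D(b)a(k)$. So $D\beta=v\cdot\nabla\beta(k)$ for some $v$, first for polynomials and then for all $\beta$.

Suppose that $S$ has at least two points. Each point of $K$ has a neighbourhood on which some $b\in C^1(K)$ with $\pi(b)=1$ vanishes. For $a$ supported in that neighbourhood, $ab=0$, and \eqref{alg} gives $|L(a)|\le C\pi(|a|)$. By a partition of unity this bound holds for all $a$. So $L$ is a measure with bounded density with respect to $\pi$, and \eqref{alg} extends to bounded Borel functions. This settles the case where $S$ has exactly two points.

Suppose that $S$ has at least three points. For disjoint Borel sets $A,A'$, \eqref{alg} gives
\[
L(A)\big(1-2\pi(A)\big)\le0,\qquad L(A)\pi(A')+L(A')\pi(A)\ge0 .
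\]
If $\pi(A),\pi(A')\in(0,\frac12)$, the first inequality gives $L(A)\le0$ and $L(A')\le0$. The second then gives $L(A)=L(A')=0$.

At most one point $k$ has $\pi(\{k\})\ge\frac12$. Let $K'$ be $K$ with this point removed, if it exists. Consider any finite Borel partition of $K'$ into sets of small enough diameter. All cells have $\pi$-measure less than $\frac12$, and at least two have positive measure. So $L$ vanishes on every cell, and hence on every Borel subset of $K'$. Thus $L=\tau\delta_k$ or $L=0$, and $L$ is of type (I).
\end{proof}

The next lemma is a version of the Kato inequality of Brezis and Ponce \cite{BP}.

\begin{lemma}\label{ellkato}
Let $v\in H^1(\Omega)$ be such that $\DO v$ is a finite measure on $\R^N$. Then $\DO v^+$ is a measure with $\|\DO v^+\|\le2\|\DO v\|$. It equals $\DO v$ on $\{\tilde v>0\}$ and vanishes on $\{\tilde v<0\}$. On $\{\tilde v=0\}$ it satisfies $\DO v^+\ge(\DO v)^+$.
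\end{lemma}

\begin{proof}
Use \eqref{ibp} with $G=\nabla v$ and $\xi=\phi H_\delta(v^+)$, $\phi\ge0$, and let $\delta\to0$. This gives $\DO v^+\ge\chi_{\{\tilde v>0\}}\DO v$. Since $\langle\DO v^+,1\rangle=0$, the mass bound follows. Next use \eqref{ibp} with $G=\nabla v^+$ and $\xi=\phi H_\delta(v^-)$. The right side vanishes, so $\DO v^+=0$ on $\{\tilde v<0\}$. The same two facts for $-v$, and $\DO v=\DO v^+-\DO v^-$, give the rest.
\end{proof}

\begin{lemma}\label{density}
Let $U\subset\R^N$ be open, and let $0\le m\in L^1_{loc}(U)$ be such that $\mu=\Delta m$ is a finite measure in $U$. Let $r_j\downarrow0$, and let $E\subset U$ be a Borel set with
\[
r_j^{-N}|\{m>0\}\cap B_{r_j}(x)|\to0\qquad\text{for $|\mu|$-a.e. }x\in E .
\]
Then $|\mu|(E)=0$.
\end{lemma}

\begin{proof}
We first work at unit scale. Suppose $B_3\subset U$ and $\delta:=|\{m>0\}\cap B_1|\le|B_1|/2$, and put $J=|\mu|(B_3)$. Write $m=v+h$ in $B_3$, where $v$ is the Newtonian potential of $\chi_{B_3}\mu$ and $h$ is harmonic. With $s=1+1/N$ we have $\|v\|_{L^s(B_3)}\le CJ$.

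Since $h\ge-v$, the mean value property gives $h\ge-CJ$ in $B_2$. Since $h=-v$ on at least half of $B_1$, we have $\inf_{B_1}h\le CJ$. Harnack's inequality gives $|h|\le CJ$ in $B_1$, so $\|m\|_{L^s(B_1)}\le CJ$. Fix a smooth $\zeta$ with $\chi_{B_{1/2}}\le\zeta\le\chi_{B_1}$. By H\"older's inequality,
\[
\Big|\int\zeta\,d\mu\Big|=\Big|\int m\,\Delta\zeta\Big|\le C\,\delta^{1/(N+1)}\,|\mu|(B_3).
\]
This estimate is invariant under scaling. Apply it at scale $r_j$ around a point of $E$ that is a $|\mu|$-Lebesgue point of $d\mu/d|\mu|$. We get
\[
\Theta_j(x):=\frac{|\mu|(B_{3r_j}(x))}{|\mu|(B_{r_j/2}(x))}\to\infty\qquad\text{for $|\mu|$-a.e. }x\in E .
\]

On the other hand, partition $\R^N$ into congruent cubes $I$ of diameter $r_j/4$, and let $I^*$ be the $3r_j$-neighbourhood of $I$. Then $\int_I\Theta_j\,d|\mu|\le|\mu|(I^*)$, and the sets $I^*$ have bounded overlap. So $\int\Theta_j\,d|\mu|\le C(N)|\mu|(U)$. Fatou's lemma gives $|\mu|(E)=0$.
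\end{proof}

\end{document}
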